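\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\al{\alpha}\def\bt{\beta}\def\ve{\varepsilon}\def\pa{\partial}
\def\ri{{\rm i}}\def\rd{{\rm d}}
\def\cD{{\cal D}}\def\cDB{\bar{\cal D}}\def\cS{{\cal S}}\def\cN{{\cal N}}
\def\cJ{{\cal J}}\def\cK{{\cal K}}\def\cL{{\cal L}}\def\cT{{\cal T}}\def\cV{{\cal V}}
\newcommand{\loc}[2]{\langle #1,#2\rangle}
\newcommand{\ip}[2]{\big(#1,\,#2\big)}

\title{Off-shell massless integer superspin multiplets\\ with (2,0) AdS supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Off-shell massless higher-spin multiplets in three-dimensional (2,0) anti-de Sitter (AdS) superspace have been known only for half-integer superspin. We construct gauge-invariant off-shell actions for every integer superspin $s\geq1$. They form three series, called long, short and singlet. The long series has a continuous $R$-charge, and it admits a real form when this charge vanishes. The same actions exist for half-integer superspin. We prove that all solutions are locally pure gauge, determine the component actions, and give nonlinear completions of the real models. We then derive the associated fermionic higher-spin supercurrents and realise them in closed form for two chiral superfields with $R$-weights $r_1$ and $r_2$. Conserved currents are obtained for $r_1=r_2$, for $r_1+r_2=1$ and for $r_1+r_2=2$. The last case includes the massive hypermultiplet.
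\end{abstract}

\section{Introduction}

In four dimensions, off-shell massless $\cN=1$ multiplets exist for both half-integer and integer superspin, in Minkowski \cite{KPS,KS} and in AdS superspace \cite{KS94}. In three dimensions, four supercharges may be arranged into two inequivalent AdS superalgebras, known as (1,1) and (2,0) \cite{AT}. The (1,1) case resembles the four-dimensional one. Extending the flat-space results of \cite{KO}, Hutomo, Kuzenko and Ogburn \cite{HKO} obtained off-shell (1,1) multiplets of every superspin, together with their supercurrents.

The (2,0) case has no four-dimensional origin, and less is known about it. Hutomo and Kuzenko \cite{HK18} found two series of $R$-neutral multiplets of half-integer superspin, which generalise the linearised supergravity actions of \cite{KTM11}. Hutomo's thesis \cite{Thesis} collects these results and poses the construction of an integer superspin multiplet as an open problem. It also asks for extensions beyond the linearised approximation. The known (2,0) and (1,1) models have been reduced to (1,0) superspace \cite{HK19,HHK}, and massive half-integer superspin multiplets have recently been formulated in flat superspace \cite{BFK}. To the best of our knowledge, the (2,0) integer superspin problem has remained open.

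This paper solves it. As in \cite{HKO}, a massless multiplet of superspin $s$ is described by a gauge prepotential with
\begin{equation}
n=2s-1
\end{equation}
spinor indices, accompanied by compensators, and its highest component has spin $s+\frac12$. We obtain the following models, where $q$ is the $R$-charge of the prepotential:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Series & $R$-charge & Spins of the component gauge fields\\ \hline
long & $q\neq\pm n$ & complex $s+\frac12,\ s,\ s,\ s-\frac12$\\
real long & $q=0$ & real $s+\frac12$, complex $s$, real $s-\frac12$\\
short & $q=\pm n$ & complex $s+\frac12,\ s$\\
singlet & $q=0$ & real $s+\frac12$\\ \hline
\end{tabular}
\end{center}
The spin-$(s-\frac12)$ field is absent for $s=1$. The actions also make sense for even $n$, where they give charged half-integer superspin multiplets.

Two known ideas underlie the construction. The first is the frame-like description of massless fields \cite{Vas80}, which takes a Chern-Simons form in three dimensions \cite{AT,AD,Blencowe,CFPT}. The second is the $\cN=2$ superfield Chern-Simons action \cite{Siegel,ZP,Ivanov}. We combine them by letting a vector multiplet take its values in a finite-dimensional space of Killing superfields. The superconformal prepotential and its compensators arise as the Lorentz-irreducible parts of this object.

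The paper is organised as follows. Section 2 sets up the notation. Section 3 presents the actions and proves their gauge invariance. Section 4 determines their dynamics and gives the nonlinear completions. Supercurrents are studied in section 5, and section 6 discusses the results. Two algebraic identities are proved in the appendix.

\section{Field theories in (2,0) AdS superspace}

\subsection{Geometry}

We use the conventions of \cite{KTM11,Thesis}, with curvature parameter $\cS\neq0$, and abbreviate
\begin{equation}
\sigma:=4\ri\cS~,\qquad \cD^\pm_{\al\bt}:=\cD_{\al\bt}\pm2\cS M_{\al\bt}~.
\end{equation}
The covariant derivatives obey $\{\cD_\al,\cD_\bt\}=\{\cDB_\al,\cDB_\bt\}=0$ and
\begin{subequations}\label{alg}
\begin{align}
\{\cD_\al,\cDB_\bt\}&=-2\ri\cD^-_{\al\bt}-\sigma\ve_{\al\bt}J
=-2\ri\cD^+_{\al\bt}+\sigma(2M_{\al\bt}-\ve_{\al\bt}J)~,\label{alga}\\
[\cD^+_{\al\bt},\cD_\gamma]&=[\cD^+_{\al\bt},\cDB_\gamma]=0~,\qquad
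[\cD_a,\cD_b]=-4\cS^2M_{ab}~.
\end{align}
\end{subequations}
The $R$-symmetry generator $J$ assigns charge $+1$ to $\cD_\al$ and $-1$ to $\cDB_\al$. The operators $(\cD^-_{\al\bt},\cD_\al,\cDB_\al,J)$ span $\mathfrak{osp}(2|2)$, and the $\cD^+_{\al\bt}$ span a commuting $\mathfrak{sp}(2)$.

We write $\cD^2=\cD^\al\cD_\al$ and $\cDB^2=\cDB_\al\cDB^\al$. Complex conjugation reverses the order of factors, and $\overline{\cD_\al U}=(-1)^{\epsilon(U)}\cDB_\al\bar U$, where $\epsilon(U)$ is the Grassmann parity. A tensor superfield with $k$ spinor indices has parity $k$ mod 2.

\subsection{Condensed notation}

A symmetric rank-$k$ spinor is identified with the polynomial $U=\zeta^{\al_1}\cdots\zeta^{\al_k}U_{\al_1\dots\al_k}$ in real commuting variables $\zeta^\al$. With $\pa_\al=\pa/\pa\zeta^\al$, the Lorentz generators act as
\begin{equation}\label{M}
M_{\al\bt}U=\big(-\zeta_\al\pa_\bt+\tfrac k2\ve_{\al\bt}\big)U~.
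\end{equation}
We introduce the operators
\begin{equation}
\begin{aligned}
a&=\zeta^\al\cD_\al~,&b&=\cD^\al\pa_\al~,&P&=\cD^\al\cDB_\al~,\\
\bar a&=\zeta^\al\cDB_\al~,&\bar b&=\cDB^\al\pa_\al~,&\bar P&=\cDB^\al\cD_\al~.
\end{aligned}
\end{equation}
Here $a$ and $b$ are the operators $\cD_{(1)}$ and $\cD_{(-1)}$ of \cite{Thesis}. The identity $\chi_\al\psi_\bt-\chi_\bt\psi_\al=\ve_{\al\bt}\chi^\gamma\psi_\gamma$ gives, on rank-$k$ superfields,
\begin{subequations}\label{id1}
\begin{align}
(k+1)\cD_\al&=\pa_\al a+\zeta_\al b~,&(k+1)\cDB_\al&=\pa_\al\bar a+\zeta_\al\bar b~,\label{id1a}\\
\cD_\al a&=\tfrac12\zeta_\al\cD^2~,&\cDB_\al\bar a&=-\tfrac12\zeta_\al\cDB^2~,\label{id1b}\\
\cD_\al b&=-\tfrac12\pa_\al\cD^2~,&\cDB_\al\bar b&=\tfrac12\pa_\al\cDB^2~.
\end{align}
\end{subequations}
Contracting the free index, we get
\begin{equation}\label{id2}
\begin{aligned}
ab&=-\tfrac k2\cD^2~,&\bar a\bar b&=\tfrac k2\cDB^2~,\\
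ba&=\tfrac{k+2}2\cD^2~,&\bar b\bar a&=-\tfrac{k+2}2\cDB^2~,\\
P\bar a&=\tfrac12a\cDB^2~,&\bar Pa&=-\tfrac12\bar a\cD^2~,\\
P\bar b&=\tfrac12b\cDB^2~,&\bar Pb&=-\tfrac12\bar b\cD^2~,\\
(k+1)P&=b\bar a-a\bar b~,\qquad&(k+1)\bar P&=\bar ba-\bar ab~.
\end{aligned}
\end{equation}
The trace of \eqref{alga} is
\begin{equation}\label{PP}
\bar P=P+2\sigma J~.
\end{equation}

For two rank-$k$ superfields of equal charge we define the Hermitian pairings
\begin{equation}
\loc UV:=\ri^kk!\,\bar U^{\al(k)}V_{\al(k)}~,\qquad
\ip UV:=\int\rd^{3|4}z\,E\,\loc UV~.
\end{equation}
Integration by parts gives
\begin{equation}\label{parts}
\begin{aligned}
\ip U{aV}&=\ri\ip{\bar bU}V~,\qquad&\ip U{\bar aV}&=\ri\ip{bU}V~,\\
\ip U{bV}&=\ri\ip{\bar aU}V~,&\ip U{\bar bV}&=\ri\ip{aU}V~.
\end{aligned}
\end{equation}
By \eqref{id2}, $\ri P$ and $\ri\bar P$ are then Hermitian, and $\cDB^2$ is the adjoint of $\cD^2$.

\subsection{Vector multiplet}\label{secVM}

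We will use three standard facts about a neutral scalar prepotential $v$ with the Chern-Simons action $\ip v{\ri Pv}$, see \cite{KTM11,KN,KTM14}.
\begin{enumerate}
\item[(i)] The field strength $\ri Pv$ vanishes if and only if $v$ is locally the sum of a chiral and an antichiral superfield.
\item[(ii)] The component action is the Chern-Simons term for a one-form, plus terms without derivatives for auxiliary fields that vanish on-shell.
\item[(iii)] The action has an off-shell non-Abelian extension for any Lie algebra with an invariant bilinear form.
\end{enumerate}

\section{Massless integer superspin multiplets}

Throughout this section $n$ is a positive integer, $q$ is real and
\begin{equation}
n_\pm:=n\pm q~.
\end{equation}
Integer superspin $s$ corresponds to $n=2s-1$.

\subsection{Long series}

Let $q\neq\pm n$. The dynamical variables are four unconstrained complex superfields
\begin{equation}
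\cV=\big\{\Psi_{\al(n)},\ W_{\al(n-2)},\ X_{\al(n-1)},\ Y_{\al(n-1)}\big\}
\end{equation}
with $R$-charges $q$, $q$, $q+1$ and $q-1$, respectively. For $n=1$ there is no $W$. Their gauge freedom is
\begin{subequations}\label{gauge}
\begin{align}
\delta\Psi&=\bar a\lambda+a\mu~,\label{gaugea}\\
\delta W&=n_+\bar b\lambda-n_-b\mu~,\\
\delta X&=\cD^2\mu-2\sigma n_+\lambda~,\\
\delta Y&=\cDB^2\lambda+2\sigma n_-\mu~.
\end{align}
\end{subequations}
The parameters $\lambda_{\al(n-1)}$ and $\mu_{\al(n-1)}$ are unconstrained and have charges $q+1$ and $q-1$. Eq.~\eqref{gaugea} is the transformation law of a complex superconformal prepotential \cite{HKO}, so we regard $W$, $X$ and $Y$ as compensators.

We associate with $\cV$ the field strengths $F=\{F_\Psi,F_W,F_X,F_Y\}$,
\begin{subequations}\label{F}
\begin{align}
F_\Psi&=(P+\sigma n_+)\Psi+\tfrac12(\bar aX-aY)~,\\
F_W&=(P-\sigma n_-)W-\tfrac12(n_-\bar bX+n_+bY)~,\\
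F_X&=PX+\tfrac{2\sigma}n(n_+b\Psi-aW)~,\\
F_Y&=\bar PY-\tfrac{2\sigma}n(n_-\bar b\Psi+\bar aW)~.
\end{align}
\end{subequations}
They are gauge invariant. For the $\lambda$-transformation, \eqref{id2} with $k=n-1$ and \eqref{PP} give
\begin{equation}
\begin{aligned}
\delta F_\Psi&=(P\bar a-\tfrac12a\cDB^2)\lambda=0~,\\
\delta F_W&=n_+(P\bar b-\tfrac12b\cDB^2)\lambda=0~,\\
\delta F_X&=\tfrac{2\sigma n_+}n(b\bar a-a\bar b-nP)\lambda=0~,\\
\delta F_Y&=\tfrac\sigma n\big\{2n(q-1)+n_-(n+1)-n_+(n-1)\big\}\cDB^2\lambda=0~.
\end{aligned}
\end{equation}
For the $\mu$-transformation, we first note that $P+\sigma n_+=\bar P+\sigma n_-$ on $\Psi$ and $P-\sigma n_-=\bar P-\sigma n_+$ on $W$. Then
\begin{equation}
\begin{aligned}
\delta F_\Psi&=(\bar Pa+\tfrac12\bar a\cD^2)\mu=0~,\\
\delta F_W&=-n_-(\bar Pb+\tfrac12\bar b\cD^2)\mu=0~,\\
\delta F_X&=\tfrac\sigma n\big\{-2n(q+1)+n_+(n+1)-n_-(n-1)\big\}\cD^2\mu=0~,\\
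\delta F_Y&=\tfrac{2\sigma n_-}n(n\bar P-\bar ba+\bar ab)\mu=0~.
\end{aligned}
\end{equation}

Next we introduce the nondegenerate Hermitian form
\begin{equation}\label{h}
h(\cV,\cV')=\loc\Psi{\Psi'}+\frac{\loc W{W'}}{n_+n_-}
+\frac n{16\cS}\Big(\frac{\loc X{X'}}{n_+}+\frac{\loc Y{Y'}}{n_-}\Big)~.
\end{equation}
The action is $S^{\rm long}=\int\rd^{3|4}z\,E\,h(\cV,\ri F)$. With the help of \eqref{parts} it becomes
\begin{align}\label{long}
S^{\rm long}={}&\ip\Psi{(\ri P-4\cS n_+)\Psi}+\frac1{n_+n_-}\ip W{(\ri P+4\cS n_-)W}\nonumber\\
&+\frac n{16\cS}\Big\{\frac1{n_+}\ip X{\ri PX}+\frac1{n_-}\ip Y{\ri\bar PY}\Big\}\nonumber\\
&+\Big\{\frac\ri2\ip\Psi{\bar aX-aY}-\frac\ri{2n_+n_-}\ip W{n_-\bar bX+n_+bY}+{\rm c.c.}\Big\}~.
\end{align}
This shows that the map $\cV\mapsto\ri F$ is Hermitian with respect to $\int h$. The action is therefore real, and its variation can be written in two ways,
\begin{equation}
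\delta S^{\rm long}=2\,{\rm Re}\int\rd^{3|4}z\,E\,h(\delta\cV,\ri F)
=2\,{\rm Re}\int\rd^{3|4}z\,E\,h(\cV,\ri\,\delta F)~.
\end{equation}
The first expression gives the equations of motion $F=0$. The second proves invariance under \eqref{gauge}.

\subsection{Real long series}

For $q=0$, the conjugation
\begin{equation}\label{star}
\{\Psi,W,X,Y\}\ \longmapsto\ \{\bar\Psi,\,-\bar W,\,(-1)^{n-1}\bar Y,\,(-1)^{n-1}\bar X\}
\end{equation}
exchanges the $\lambda$- and $\mu$-transformations and maps $h$ to its complex conjugate. We may thus restrict \eqref{long} to the fixed points of \eqref{star}, with $\mu=(-1)^{n-1}\bar\lambda$. The prepotential $\Psi$ becomes the real superconformal gauge superfield $\mathfrak H_{\al(n)}$ of \cite{HKO},
\begin{equation}\label{Hgauge}
\delta\mathfrak H=\bar a\lambda-(-1)^na\bar\lambda~.
\end{equation}
For even $n$, $\ri W$ has the $\lambda$-transformation of the type II compensator of \cite{HK18}, up to normalisation.

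\subsection{Short series}

The action \eqref{long} is singular at $q=\pm n$. These two values are related by complex conjugation, and we take $q=-n$. Since $n_+=0$, we can set $W=X=0$, which gives $F_W=F_X=0$. The remaining variables are
\begin{equation}
\cV=\big\{\Psi_{\al(n)},\ Y_{\al(n-1)}\big\}~.
\end{equation}
The transformations \eqref{gauge} preserving $W=X=0$ are
\begin{equation}\label{shortgauge}
\delta\Psi=\bar a\lambda+a\mu~,\qquad\delta Y=\cDB^2\lambda+4n\sigma\mu~,\qquad b\mu=\cD^2\mu=0~.
\end{equation}
For $n>1$ the last constraint follows from $b\mu=0$. The gauge freedom of $\Psi$ has the same form as in the longitudinal formulation of \cite{HKO}. Keeping only the $\Psi$ and $Y$ terms in \eqref{h}, we obtain
\begin{equation}\label{short}
S^{\rm short}=\ip\Psi{\ri P\Psi}+\frac1{32\cS}\ip Y{\ri\bar PY}
-\Big\{\frac\ri2\ip\Psi{aY}+{\rm c.c.}\Big\}~.
\end{equation}
The proof of $\delta F=0$ did not require $n_\pm\neq0$. Hence \eqref{short} is invariant under \eqref{shortgauge}.

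\subsection{Singlet series}

The third model involves the real prepotential \eqref{Hgauge} and an unconstrained compensator $U_{\al(n-1)}$ of charge $+1$, which transforms as
\begin{equation}
\delta U=\lambda+\Gamma~,\qquad\cDB^2\Gamma=0~.
\end{equation}
The $\Gamma$-invariant content of $U$ is the chiral superfield $\cDB^2U_{\al(n-1)}$. The action is
\begin{equation}\label{singlet}
S^{\rm singlet}=\ip{\mathbf H}{\ri P\mathbf H}~,\qquad
\mathbf H:=\mathfrak H-\bar aU+(-1)^na\bar U~.
\end{equation}
The real superfield $\mathbf H$ is inert under $\lambda$. Under $\Gamma$ it changes by $-\bar a\Gamma+{\rm c.c.}$, and $\bar a\Gamma$ is chiral by \eqref{id1b}. On neutral superfields $P=\bar P$, so $P$ annihilates both chiral and antichiral ones. This proves gauge invariance.

\subsection{Massless gravitino multiplet}

The case $s=1$ needs no separate treatment. For example, the real long model involves a real spinor $\mathfrak H_\al$ and a complex scalar $X$ of unit charge. Its action
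\begin{align}
S=\int\rd^{3|4}z\,E\,\Big\{&-\mathfrak H^\al\big(\cD^\bt\cDB_\bt+4\ri\cS\big)\mathfrak H_\al
-\mathfrak H^\al\big(\cDB_\al X-\cD_\al\bar X\big)\nonumber\\
&+\frac\ri{8\cS}\bar X\cD^\al\cDB_\al X\Big\}
\end{align}
is invariant under $\delta\mathfrak H_\al=\cDB_\al\lambda+\cD_\al\bar\lambda$ and $\delta X=\cD^2\bar\lambda-8\ri\cS\lambda$.

\section{Analysis of the models}

We now show that the above actions describe massless fields of the stated spins. We work on a contractible region of AdS superspace.

\subsection{Killing multiplets}

Let us define two algebraic operators acting on $\cV=\{\Psi,W,X,Y\}$:
\begin{subequations}\label{A}
\begin{align}
A_\al\cV&=\Big\{\tfrac12\zeta_\al X,\ \ \tfrac12n_-\pa_\al X,\ \ 0,\ \ \tfrac{2\sigma}n(n_-\pa_\al\Psi-\zeta_\al W)\Big\}~,\\
\bar A_\al\cV&=\Big\{-\tfrac12\zeta_\al Y,\ \ \tfrac12n_+\pa_\al Y,\ \ -\tfrac{2\sigma}n(n_+\pa_\al\Psi+\zeta_\al W),\ \ 0\Big\}~.
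\end{align}
\end{subequations}
As shown in the appendix, they satisfy
\begin{equation}\label{AA}
\{A_\al,A_\bt\}=\{\bar A_\al,\bar A_\bt\}=0~,\qquad
\{A_\al,\bar A_\bt\}=\sigma(2M_{\al\bt}-\ve_{\al\bt}J)~.
\end{equation}
A multiplet $\kappa$ of the same type as $\cV$ will be called Killing if
\begin{equation}\label{Kil}
\cD_\al\kappa=A_\al\kappa~,\qquad\cDB_\al\kappa=\bar A_\al\kappa~,\qquad\cD^+_{\al\bt}\kappa=0~.
\end{equation}
This system is integrable. The conditions coming from two spinor derivatives are exactly \eqref{AA}, by \eqref{alga}. The other conditions hold because the $\cD^+_{\al\bt}$ close among themselves and commute with the spinor derivatives. A Killing multiplet is thus determined by its value at one point, and this value is arbitrary. The appendix also shows that $h(\kappa,\kappa')$ is constant for any two Killing multiplets.

These statements carry over to the other series:
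\begin{itemize}
\item For $q=0$, the conjugation \eqref{star} exchanges the first two equations in \eqref{Kil}, so the reality condition may be imposed.
\item For $q=-n$, the operators \eqref{A} preserve the subspace $W=X=0$.
\item For the singlet series, a Killing multiplet is a neutral rank-$n$ spinor with $\cD_\al\kappa=\cDB_\al\kappa=\cD^-_{\al\bt}\kappa=0$. This system is integrable because these operators close together with $J$. In this case we set $A_\al=\bar A_\al=0$ and $h=\loc\cdot\cdot$.
\end{itemize}

The Killing multiplets carry finite-dimensional representations of the isometry algebra $\mathfrak{osp}(2|2)\oplus\mathfrak{sp}(2)$. According to \cite{SNR}, the nontrivial irreducible representations of $\mathfrak{osp}(2|2)$ are labelled by a highest spin $n/2$ and a charge $q$. They have dimension $4n$ if $q\neq\pm n$, and $2n+1$ if $q=\pm n$. These are the long and short series. The singlet series gives the representations of $\mathfrak{sp}(2)$, on which $\mathfrak{osp}(2|2)$ acts trivially. Our models therefore realise every nontrivial finite-dimensional irreducible representation of either factor with real $R$-charge.

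\subsection{Equations of motion}

The general Killing multiplet is $c^I\kappa_I$, where the constants $c^I$ are commuting or anticommuting. The $\kappa_I$ form a basis at every point. Any configuration can therefore be written uniquely as
\begin{equation}\label{v}
\cV=v^I\kappa_I~,
\end{equation}
where $v^I$ is a neutral scalar superfield with the same parity as $c^I$. It follows from \eqref{Kil} that
\begin{equation}\label{Dv}
(\cD_\al-A_\al)\cV=(\cD_\al v^I)\kappa_I~,\qquad(\cDB_\al-\bar A_\al)\cV=(\cDB_\al v^I)\kappa_I~.
\end{equation}
The parity of $\cDB_\al v^I$ is opposite to that of $v^I$, which flips the sign of $A_\al$ in a second differentiation. Thus
\begin{equation}
(Pv^I)\kappa_I=(\cD^\al+A^\al)(\cDB_\al-\bar A_\al)\cV=F~.
\end{equation}
To obtain the last equality one inserts \eqref{A} and compares with \eqref{F}. Since $h$ is constant on Killing multiplets, $h(c^I\kappa_I,c'^J\kappa_J)=\bar c^I\eta_{IJ}c'^J$ for a constant nondegenerate matrix $\eta$. Each of our actions thus equals
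\begin{equation}\label{CS}
S=\int\rd^{3|4}z\,E\,\bar v^I\eta_{IJ}\,\ri Pv^J~.
\end{equation}
In the singlet case $\cV$ stands for $\mathbf H$.

By \eqref{Dv}, the $v^I$ are chiral if and only if $\cDB_\al\cV=\bar A_\al\cV$. Using \eqref{id1}, one checks that the $\lambda$-variation in \eqref{gauge} solves this equation. Conversely, given a solution in the long series, define $\lambda$ by $X=-2\sigma n_+\lambda$. The equation for $\cDB_\al X$ and \eqref{id1a} give $\Psi=\bar a\lambda$ and $W=n_+\bar b\lambda$. The equation for $\cDB_\al\Psi$ then gives $Y=\cDB^2\lambda$. Hence the $\lambda$-transformations are exactly the chiral shifts of $v^I$. In the same way, starting from $Y=2\sigma n_-\mu$, the $\mu$-transformations are exactly the antichiral shifts.

In the short series the argument for $\mu$ is unchanged. The chiral equation implies $\bar a\Psi=0$, whose general solution is $\Psi=\bar a\lambda$ \cite{HKO}, and again $Y=\cDB^2\lambda$. In the singlet series, any chiral shift $\cDB^2\rho$ of $\mathbf H$ equals $\bar a\Gamma$ with $\Gamma=\frac2n\bar b\rho$.

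Property (i) of subsection \ref{secVM} now implies that \emph{in all three series every solution of the equations of motion is locally pure gauge}. This is the expected behaviour of massless higher-spin fields in three dimensions.

\subsection{Component structure}

We apply property (ii) to \eqref{CS} and eliminate the auxiliary fields. Let $B^I$ be the one-form contained in $v^I$, and set $\omega=B^I\kappa_I|_{\theta=0}$. The last Killing equation does not mix different Lorentz representations. It gives $\nabla^\pm\omega=(\rd B^I)\kappa_I|_{\theta=0}$, where $\nabla^\pm$ is the exterior derivative for the flat connection $\nabla_a\pm2\cS M_a$. The upper sign refers to the long and short series, and the lower sign to the singlet series.

Since $h$ is diagonal, the component action is a sum, with nonzero coefficients, of the functionals
\begin{equation}\label{frame}
I^\pm_k=\ri^k\int\bar\omega^{\al(k)}\wedge\nabla^\pm\omega_{\al(k)}~.
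\end{equation}
There is one term for each superfield in $\cV$, and $k$ is the rank of that superfield.

These are the frame-like actions for massless fields of spin $\frac k2+1$ in AdS$_3$ \cite{Vas80,AD,Blencowe,CFPT}, see \cite{BSZ} for a review. For odd $k$, each of $I^\pm_k$ is the Fang-Fronsdal action, with the two signs of the AdS mass term. For even $k\geq2$, the difference $I^+_k-I^-_k$ for two independent one-forms is equivalent to the Fronsdal action. For $k=0$, \eqref{frame} is the Abelian Chern-Simons term. Setting $n=2s-1$, we obtain the table given in section 1.

Each spin-$s$ boson in the table enters through $I^+_{2s-2}$ alone. For $s\geq2$ it is completed to a Fronsdal field by adding singlet actions of rank $2s-2$ with the opposite sign. In particular, the short model and two such real singlets describe two Fang-Fronsdal fields of spin $s+\frac12$ and two Fronsdal fields of spin $s$. This is the spin content of the flat-space integer superspin model of \cite{HKO}.

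\subsection{Nonlinear completion}

Consider a real model with $n=2s-1$, and let $R$ be its space of Killing multiplets. The form $\eta$ is invariant under the isometries, which gives a homomorphism of the isometry algebra into $\mathfrak{osp}(R)$. We add one even direction to $R$ and define
\begin{equation}
\mathfrak g=\mathfrak{osp}(R\oplus\mathbb R)=\mathfrak{osp}(R)\oplus R~.
\end{equation}
The two summands are orthogonal with respect to the supertrace in the defining representation. On $R$ this form is a nonzero multiple of $\eta$.

We now apply property (iii) to the Grassmann envelope of $\mathfrak g$, which is an ordinary Lie algebra. The resulting off-shell action has a non-Abelian gauge symmetry. It is invariant under the isometries acting on $v$ as a scalar, and under constant $\mathfrak g$-rotations. The diagonal combination of the two is the standard isometry transformation of the tensor superfields \eqref{v}. At quadratic order the $R$-component of $v$ decouples and has the action \eqref{CS}.

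Thus every real model of integer superspin is part of a nonlinear off-shell theory with finitely many superfields. For the real long series $R$ has dimension $(2n|2n)$, so $\mathfrak g$ is a real form of $\mathfrak{osp}(4s-1|4s-2)$. For the singlet series $\mathfrak g=\mathfrak{osp}(1|2s)$. When $s=1$, these are the factors $\mathfrak{osp}(3|2)$ and $\mathfrak{osp}(1|2)$ that contain the third gravitino of (3,0) and (2,1) AdS supergravity \cite{AT}.

\section{Higher-spin supercurrents}

\subsection{Non-conformal supercurrents: Integer superspin}

We couple the long multiplet to sources of matching ranks and charges,
\begin{equation}\label{source}
S_{\rm source}=\ip\cJ\Psi+\ip\cT W+\ip\cK X+\ip\cL Y+{\rm c.c.}
\end{equation}
By \eqref{parts}, this is invariant under the $\lambda$- and $\mu$-transformations if and only if
\begin{subequations}\label{cons}
\begin{align}
E_1&:=b\cJ+n_+a\cT+\ri\cD^2\cL-8\cS n_+\cK=0~,\\
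E_2&:=\bar b\cJ-n_-\bar a\cT+\ri\cDB^2\cK+8\cS n_-\cL=0~.
\end{align}
\end{subequations}
For $n=2s-1$, $\cJ_{\al(2s-1)}$ is a fermionic supercurrent, and $\cT$, $\cK$ and $\cL$ are its trace multiplets. For the singlet series the coupling is $\ip\cJ{\mathbf H}+{\rm c.c.}$, and the conditions are
\begin{equation}\label{conssing}
J\cJ=0~,\qquad\cD^2\cJ=\cDB^2\cJ=0~.
\end{equation}

\subsection{Currents for two chiral superfields}

Let $\Phi_1$ and $\Phi_2$ be chiral scalars with $J\Phi_i=-r_i\Phi_i$. We set
\begin{equation}
n=2s-1~,\qquad q=1-r_1-r_2~,\qquad f:=\cD_{(2)}^{s-1}\Phi_2~,
\end{equation}
where $\cD_{(2)}=\ri\zeta^\al\zeta^\bt\cD_{\al\bt}$. For $q\neq\pm n$ we define
\begin{equation}\label{current}
\begin{aligned}
\cJ&=\Phi_1\,af~,&\cT&=-\frac1{n_+}\Phi_1\,bf~,\\
\cL&=\frac{\ri n}2\Phi_1f~,\qquad&\cK&=\frac n{16\cS n_+}\big(\Phi_1\cD^2f-f\,\cD^2\Phi_1\big)~.
\end{aligned}
\end{equation}
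We will prove that, without using any equation of motion,
\begin{equation}\label{master}
E_1=0~,\qquad E_2=\frac{n\sigma}{n_+}(r_1-r_2)(2-r_1-r_2)\,\Phi_1f+\ri\cDB^2\cK~.
\end{equation}

For the first relation, the Leibniz rule gives
\begin{align}
b\cJ+n_+a\cT+\ri\cD^2\cL={}&\cD^\al\Phi_1\,(\pa_\al a+\zeta_\al b-n\cD_\al)f+\Phi_1(ba-ab)f\nonumber\\
&-\tfrac n2\big(\Phi_1\cD^2f+f\,\cD^2\Phi_1\big)~.
\end{align}
The first term vanishes by \eqref{id1a}, and $(ba-ab)f=n\cD^2f$. The remainder is $8\cS n_+\cK$, so $E_1=0$.

For the second relation we need three properties of $f$. With $C:=\zeta^\al\cD_\al{}^\bt\pa_\bt$, they are
\begin{equation}\label{fprop}
\cDB_\al f=0~,\qquad\cD^2f=\cD_{(2)}^{s-1}\cD^2\Phi_2~,\qquad Cf=0~.
\end{equation}
By \eqref{M}, the operator $M_{(2)}=\zeta^\al\zeta^\bt M_{\al\bt}$ annihilates every polynomial $U(\zeta)$. We may thus replace $\cD_{\al\bt}$ in $\cD_{(2)}$ with $\cD^+_{\al\bt}$, which commutes with the spinor derivatives. This proves the first two properties. For the third, put $u_\bt=\zeta^\al\cD_{\al\bt}$, so that $C=u^\bt\pa_\bt$ and $\cD_{(2)}=\ri\zeta^\bt u_\bt$. The algebra \eqref{alg} implies that $[u_\al,u_\bt]$ is proportional to $\ve_{\al\bt}M_{(2)}$. Hence
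\begin{equation}
[C,\cD_{(2)}]U=2\ri u^\bt u_\bt U+[u^\bt,\cD_{(2)}]\pa_\bt U
\end{equation}
is a multiple of $M_{(2)}U=0$. Since $C\Phi_2=0$, it follows that $Cf=0$.

Because $f$ is chiral, \eqref{alga} and \eqref{M} give
\begin{equation}\label{DDf}
\cDB_\bt\cD_\al f=\Big\{-2\ri\cD_{\al\bt}-\sigma\zeta_\al\pa_\bt+\frac\sigma2(2r_2+n-1)\ve_{\al\bt}\Big\}f~.
\end{equation}
Contracting the indices and using $Cf=0$, we find
\begin{equation}
\bar baf=-\frac\sigma2(n+1)(2r_2+n-1)f~,\qquad
\bar abf=\frac\sigma2(n-1)(2r_2-n-1)f~.
\end{equation}
Consequently
\begin{align}
n_+\big(E_2-\ri\cDB^2\cK\big)&=\Phi_1\big(n_+\bar ba+n_-\bar ab+\sigma nn_+n_-\big)f\nonumber\\
&=n\sigma(1+q)(1-q-2r_2)\,\Phi_1f~.
\end{align}
Substituting $q=1-r_1-r_2$ completes the proof of \eqref{master}.

\subsection{Massless models}

Consider the model
\begin{equation}\label{matter}
S=\int\rd^{3|4}z\,E\,\big(\bar\Phi_1\Phi_1+\bar\Phi_2\Phi_2\big)~.
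\end{equation}
On-shell $\cD^2\Phi_i=0$, and therefore $\cK=0$. By \eqref{master}, the multiplet \eqref{current} is conserved if and only if
\begin{equation}\label{rule}
r_1=r_2\qquad\text{or}\qquad r_1+r_2=2~.
\end{equation}
In the first case $q=1-2r_1$ takes any real value, so the continuous charge of the long series is realised by matter. The superconformal weight $r_1=r_2=\frac12$ gives $q=0$, and the current then couples to the real long multiplet.

The same bilinear $\cJ=\Phi_1af$ provides a source for the singlet series. On-shell $af$ is antichiral by \eqref{id1b}, so $\cD^2\cJ=0$. The second form of \eqref{alga} shows that $\cDB_\bt af$ is chiral, so $\cDB^2\cJ=0$. The conditions \eqref{conssing} therefore hold precisely when $\cJ$ is neutral, that is
\begin{equation}
r_1+r_2=1~.
\end{equation}

These currents generate nonzero symmetries. To see this, take $\cV=v\kappa$ in the source term, with $\kappa$ a Killing multiplet. It becomes $\int\rd^{3|4}z\,E\,\bar jv+{\rm c.c.}$, where $j=\Phi_1\Xi$ and $\Xi$ is linear in $\Phi_2$. Gauge invariance means $\cD^2j=\cDB^2j=0$ for every solution $\Phi_1$, which forces $\cD_\al\Xi=\cDB^2\Xi=0$. Thus $\delta\bar\Phi_1=\Xi$ maps solutions to solutions, and $j$ is the corresponding Noether current multiplet. At a point where only the top component $\kappa_\Psi$ is nonzero, $\Xi=\loc{\kappa_\Psi}{af}$, which does not vanish identically. For $s=1$ these are additional supersymmetries, of the kind studied for sigma models in \cite{BKTM}.

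\subsection{Massive model}

We now add to \eqref{matter} the superpotential term
\begin{equation}
m\int\rd^3x\,\rd^2\theta\,{\cal E}\,\Phi_1\Phi_2+{\rm c.c.}
\end{equation}
It is $R$-invariant only if $r_1+r_2=2$, which is the second case in \eqref{rule}. Then $q=-1$, and the long multiplet exists for $s\geq2$. The equations of motion are $\cDB^2\bar\Phi_1=4m\Phi_2$ and $\cDB^2\bar\Phi_2=4m\Phi_1$. They give
\begin{equation}\label{Kmass}
\cK=\frac{(2s-1)\,\bar m}{8(s-1)\cS}\Big(\Phi_1\cD_{(2)}^{s-1}\bar\Phi_1-\bar\Phi_2\cD_{(2)}^{s-1}\Phi_2\Big)~.
\end{equation}
Acting with $\cDB^2$ on either term in the brackets produces $4m\Phi_1f$, so $\cDB^2\cK=0$. By \eqref{master}, the massive hypermultiplet has a conserved fermionic supercurrent \eqref{current} for every $s\geq2$.

\section{Summary and discussion}

The actions \eqref{long}, \eqref{short} and \eqref{singlet} describe off-shell massless multiplets of every integer superspin in (2,0) AdS superspace. This answers the question raised in \cite{Thesis}. They also show that (2,0) supersymmetry admits a continuous family of multiplets at each superspin, labelled by the $R$-charge. The currents \eqref{current} provide cubic couplings of the long multiplets to massless and massive chiral matter, and of the singlet multiplets to massless chiral matter.

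Several limitations should be noted. First, the long and short actions contain $1/\cS$. They have a finite flat limit after $X$ and $Y$ are rescaled by $|\cS|^{1/2}$, but the limit is a sum of decoupled actions of the form $\ip U{\ri PU}$, and not the flat-space action of \cite{HKO}. The trace multiplet \eqref{Kmass} is also singular as $\cS\to0$ at fixed $m$. Second, we have not shown that our sets of compensators are minimal. Third, the condition \eqref{rule} is necessary for the multiplet \eqref{current}, but we have not classified all bilinear currents. Finally, the nonlinear theories of section 4 are Chern-Simons theories on a fixed superspace. Their coupling to matter beyond cubic order remains to be constructed.

Our construction needs only a maximally supersymmetric background and an off-shell Chern-Simons or $BF$ action. Such actions also exist for $\cN=3$ and $\cN=4$ \cite{KN}. This suggests a route to off-shell higher-spin multiplets with $\cN>2$, another problem listed in \cite{Thesis}.

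\appendix
\section{Properties of the Killing multiplets}

We first prove \eqref{AA}, using \eqref{M} and $\pa_\bt\zeta_\al=\zeta_\al\pa_\bt+\ve_{\al\bt}$. The only nonzero component of $A_\al A_\bt\cV$ is
\begin{equation}
(A_\al A_\bt\cV)_Y=\frac{\sigma n_-}n(\pa_\al\zeta_\bt-\zeta_\al\pa_\bt)X=\sigma n_-\ve_{\bt\al}X~.
\end{equation}
Similarly, $(\bar A_\al\bar A_\bt\cV)_X=\sigma n_+\ve_{\bt\al}Y$. Both are antisymmetric in $\al$ and $\bt$, which gives the first two relations.

The operator $\{A_\al,\bar A_\bt\}$ preserves the $R$-charge. Its entries mixing $\Psi$ and $W$ are proportional to $[\zeta_\al,\zeta_\bt]$ and $[\pa_\al,\pa_\bt]$, and so vanish. Its diagonal entries are $-\sigma/n$ times
\begin{equation}
\begin{aligned}
\Psi:&\quad n_+\zeta_\al\pa_\bt+n_-\zeta_\bt\pa_\al=-2nM_{\al\bt}+nq\,\ve_{\al\bt}~,\\
W:&\quad n_+\pa_\bt\zeta_\al+n_-\pa_\al\zeta_\bt=-2nM_{\al\bt}+nq\,\ve_{\al\bt}~,\\
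X:&\quad n_+\pa_\bt\zeta_\al+n_-\zeta_\bt\pa_\al=-2nM_{\al\bt}+n(q+1)\ve_{\al\bt}~,\\
Y:&\quad n_+\zeta_\al\pa_\bt+n_-\pa_\al\zeta_\bt=-2nM_{\al\bt}+n(q-1)\ve_{\al\bt}~.
\end{aligned}
\end{equation}
This gives the third relation.

We next show that $h(\kappa,\kappa')$ is constant. For rank-$k$ superfields,
\begin{equation}
\cD_\al\loc UV=(-1)^k\big(\loc{\cDB_\al U}V+\loc U{\cD_\al V}\big)~.
\end{equation}
Let $\kappa=\{\Psi,W,X,Y\}$ and $\kappa'=\{\Psi',W',X',Y'\}$ obey \eqref{Kil}. Then
\begin{align}
2(-1)^n\cD_\al h(\kappa,\kappa')={}&\loc\Psi{\zeta_\al X'}-\ri\loc{\pa_\al\Psi}{X'}
-\loc{\zeta_\al Y}{\Psi'}-\ri\loc Y{\pa_\al\Psi'}\nonumber\\
&+\frac1{n_+}\big(\loc W{\pa_\al X'}-\ri\loc{\zeta_\al W}{X'}\big)\nonumber\\
&+\frac1{n_-}\big(\loc{\pa_\al Y}{W'}+\ri\loc Y{\zeta_\al W'}\big)~.
\end{align}
The terms cancel in pairs, because
\begin{equation}
\loc U{\zeta_\al V}=\ri\loc{\pa_\al U}V~,\qquad\loc{\zeta_\al V}U=-\ri\loc V{\pa_\al U}~.
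\end{equation}
Complex conjugation gives $\cDB_\al h=0$, and \eqref{alga} then gives $\cD_{\al\bt}h=0$. In the short series only the pair involving $Y$ and $\Psi'$ is present.

\end{document}
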